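\documentclass[11pt]{article}

\title{Recognizing $(3,6)$-fullerenes from their eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CayS{\mathrm{CayS}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\tr{\mathop{\mathrm{tr}}}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Goddyn, Mohar and \v{S}\'amal proved Fowler's conjecture that the spectrum of a $(3,6)$-fullerene has the form $\{3,-1,-1,-1\}\cup L\cup -L$. We show that $L$ determines the fullerene: no other planar graph has the same spectrum. Every eigenvalue other than $\pm1$ has multiplicity at most $24$, which is best possible. The converse of Fowler's conjecture holds for connected cubic plane graphs with no face of size $4$, and we construct infinitely many polyhedra showing that it fails in general. We also determine all cospectral pairs of $(0,3,6)$-fullerenes and of hexagonal tori.
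\end{abstract}

\section{Introduction}

A \emph{$(3,6)$-fullerene} is a connected cubic graph embedded in the plane so that each face is a triangle or a hexagon. We say that a graph has a \emph{Fowler spectrum} if the eigenvalues of its adjacency matrix form a multiset
\[
\{3,-1,-1,-1\}\cup L\cup -L
\]
for some multiset $L$ of nonnegative reals. Fowler conjectured that every $(3,6)$-fullerene has such a spectrum (see \cite{FJS}). This was proved by DeVos, Goddyn, Mohar and \v{S}\'amal \cite{DGMS}, and also by John and Sachs \cite{JS}. Both proofs compute the spectrum from the graph. Here we go in the opposite direction as well, and obtain the following strengthening. Graphs are simple unless semiedges are allowed.

\begin{theorem}\label{main}
A connected cubic plane graph $G$ is a $(3,6)$-fullerene if and only if it has a Fowler spectrum and no face of size $4$. In this case:

{\rm (a)} every planar graph cospectral with $G$ is isomorphic to $G$;

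{\rm (b)} every eigenvalue of $G$ other than $\pm1$ has multiplicity at most $24$, and this bound is best possible.
\end{theorem}

Given \cite{DGMS}, the first sentence follows easily from Euler's formula; the main content is (a). One would like to drop the condition on faces of size $4$, so that Fowler's property alone would characterize $(3,6)$-fullerenes. This is impossible, even for polyhedra.

\begin{theorem}\label{poly}
For every $k\ge1$ there is a $3$-connected cubic planar graph on $16(k+1)$ vertices which has a Fowler spectrum and is not a $(3,6)$-fullerene.
\end{theorem}

As in \cite{DGMS}, it is natural to work with \emph{$(0,3,6)$-fullerenes}. These may have multiple edges and \emph{semiedges}; a semiedge adds one to the degree of its end, to the size of its face, and to the diagonal of the adjacency matrix. The \emph{double} of a graph $G$ is $G\times K_2$. The doubles of $(0,3,6)$-fullerenes are the \emph{hexagonal tori}, that is, the finite quotients of the hexagonal grid by groups of translations.

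\begin{theorem}\label{semi}
Cospectral hexagonal tori are isomorphic graphs. Two $(0,3,6)$-fullerenes are cospectral if and only if they have isomorphic doubles and the same number of semiedges. If this number is not $4$, then they are isomorphic.
\end{theorem}

The closest earlier result we know is due to Wiedemann and Zieve \cite{WZ}. Their theorem on circulant matrices of weight three, proved with some help from a computer, gives the first sentence of Theorem~\ref{semi} for tori whose translation groups are cyclic. The group of a $(3,6)$-fullerene is never cyclic. For products of cycles, spectral determination within the class is proved in \cite{MMS}, and an optimal multiplicity bound for two-dimensional square tori is given in \cite{XZZ}.

Section~\ref{sec:cay} attaches to each $(0,3,6)$-fullerene a group of triples of roots of unity. In Section~\ref{sec:coin} we show that a single eigenvalue usually identifies the triple that produced it. This is used in Section~\ref{sec:group} to recover the group, and the proof of Theorem~\ref{main} is completed in Section~\ref{sec:planar}. The polyhedra of Theorem~\ref{poly} are built in Section~\ref{sec:poly}. We do not know whether the word ``planar'' can be deleted from Theorem~\ref{main}(a); Section~\ref{sec:beyond} exhibits an obstacle.

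\section{Cayley sum graphs and roots of unity}\label{sec:cay}

Let $\Gamma$ be a finite abelian group and $S=\{s_1,s_2,s_3\}$ a multiset in $\Gamma$. The \emph{Cayley sum graph} $\CayS(\Gamma,S)$ has vertex set $\Gamma$, and the $(g,h)$-entry of its adjacency matrix $A$ is the multiplicity of $g+h$ in $S$. Its double has vertices $g_\bullet,g_\circ$ and edges $g_\bullet(s_i-g)_\circ$. We call $(\Gamma,S)$ \emph{admissible} if the differences $s_i-s_j$ generate $\Gamma$, or equivalently, if the double is connected. We use three facts from \cite{DGMS}.
\begin{itemize}
\item[(F1)] The $(0,3,6)$-fullerenes are the graphs $\CayS(\Gamma,S)$ with $(\Gamma,S)$ admissible (Theorem~3.1, Construction~4.1 and Lemma~5.1 there).
\item[(F2)] Put $\chi(S)=\sum_i\chi(s_i)$. Each real character $\chi$ of $\Gamma$ contributes the eigenvalue $\chi(S)$, and each conjugate pair of nonreal characters contributes $\pm|\chi(S)|$ (Theorem~2.1).
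\item[(F3)] The spectrum of a $(0,3,6)$-fullerene is $M\cup L\cup-L$, where $M$ depends only on the number of semiedges, and $M=\{3,-1,-1,-1\}$ if there are none (Theorem~3.2).
\end{itemize}

Let $\T$ be the multiplicative group of triples $x=(x_1,x_2,x_3)$ of roots of unity with $x_1x_2x_3=1$, and let $\T[m]\cong\Z_m^2$ be the subgroup defined by $x^m=1$. Two triples, or two subgroups, are \emph{equivalent} if one is obtained from the other by permuting the coordinates and possibly inverting. Put
\[
t(z)=z+z^{-1},\qquad u(x)=t(x_1)+t(x_2)+t(x_3).
\]
For an admissible pair, the map $\chi\mapsto(\chi(s_2-s_3),\chi(s_3-s_1),\chi(s_1-s_2))$ is injective on characters. Its image $X\le\T$ is the \emph{character group} of the pair. If $\chi$ corresponds to $x$, then $|\chi(S)|^2=3+u(x)$. Hence
\begin{equation}\label{square}
\text{the spectrum of $A^2-3I$ is the multiset }u(X)=\{u(x):x\in X\}.
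\end{equation}

\begin{lemma}\label{dict}
The number $s$ of semiedges of $\CayS(\Gamma,S)$ lies in $\{3\}$, $\{2,4\}$ or $\{0,4\}$ according as $|X\cap\T[2]|$ is $1$, $2$ or $4$. Admissible pairs with equivalent character groups have isomorphic doubles. If they also have the same number $s\ne4$ of semiedges, then their Cayley sum graphs are isomorphic.
\end{lemma}

\begin{proof}
We have $|X\cap\T[2]|=|\Gamma/2\Gamma|$ and $s=|\Gamma/2\Gamma|\cdot|S\cap2\Gamma|$. By admissibility, $S$ meets one, two or three classes of $\Gamma/2\Gamma$ when this quotient has order $1$, $2$ or $4$, respectively. This gives the first statement. It also shows that if $S$ and $S+h$ both give $s\neq4$ semiedges, then $h\in2\Gamma$.

If two pairs have equivalent character groups, we can reorder one of the multisets so that these groups are equal. Both pairs then live in the dual group of $X$, with the same differences $s_i-s_j$. So we may take them to be $(\Gamma,S)$ and $(\Gamma,S+h)$. Translating the vertices $g_\circ$ by $h$ gives an isomorphism of the doubles. If $h=2h'$, then $g\mapsto g+h'$ is an isomorphism of the Cayley sum graphs.
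\end{proof}

We call $X$ \emph{thin} if some coordinate maps $X$ onto $\{1,-1\}$. By orthogonality, the average of $u^2$ over $X$ counts the ordered pairs of the six functions $x_i^{\pm1}$ whose product is trivial on $X$. It is at least $8$ if $X$ is thin. Moreover,
\begin{equation}\label{second}
\sum_{x\in X}u(x)^2=(6+2j)|X|\qquad\text{if }\T[2]\subseteq X,
\end{equation}
where $j$ is the number of coordinates taking only the values $\pm1$ on $X$.

\section{Coincident eigenvalues}\label{sec:coin}

The aim of this section is to decide when $u(x)=u(y)$ forces $x$ and $y$ to be equivalent. Writing $t_i=t(x_i)$, we have the identities
\begin{align}
u(x)+2&=(1+x_1)(1+x_2)(1+x_3),\label{prod}\\
t_2+t_3&=(1+x_1)(x_2+x_3),\label{two}\\
t_1^2+t_2^2+t_3^2&=t_1t_2t_3+4.\label{fricke}
\end{align}
The \emph{level} of $x$ is the exponent of $2$ in its order. If the level is $\nu\ge1$, then exactly two coordinates have order divisible by $2^\nu$. We write $\mu_m$ for the group of $m$th roots of unity, and $\omega$ for either element of order $3$. A triple is \emph{exceptional} if, after permuting its coordinates, it has one of these forms:
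\begin{itemize}
\item[(E1)] $(-1,z,-z^{-1})$;
\item[(E2)] $(-z^{-2},z,-z)$, where $4$ divides the order of $z$;
\item[(E3)] $(\zeta^{-2},-\omega\zeta,-\omega^2\zeta)$ with $\zeta$ of order $5$ or $7$, or $(\omega,-\omega\zeta,-\omega\zeta^{-1})$ with $\zeta$ of order $5$.
\end{itemize}
By \eqref{prod}, $u(x)=-2$ exactly when $x$ has type (E1). The value of $u$ is $t(-z^{-2})$ in (E2), and it is $t(\zeta)+t(\zeta^2)$ or $t(\zeta)-1$ for the two forms in (E3). So every exceptional triple has even order and satisfies $u(x)\le2$.

Wiedemann and Zieve \cite{WZ} state a list of the solutions of $u(x)=u(y)$, obtained by extending their argument. Lemma~\ref{coin} below is a version of that classification, for which we give a different proof, by hand. We need one result on vanishing sums. Such a sum is \emph{minimal} if no proper nonempty subsum vanishes.

\begin{theorem}[Lam and Leung {\cite[Theorems 4.8 and 6.5]{LL}}]\label{LL}
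In a minimal vanishing sum of at most $14$ roots of unity of odd order, the summands form either a coset of $\mu_p$ for a prime $p$, or a rotation of the set of all roots of unity of order $7$ or $15$.
\end{theorem}

\begin{lemma}\label{coin}
Let $x,y\in\T$ satisfy $u(x)=u(y)$, and suppose that the level of $x$ is at least that of $y$. Then $x$ is equivalent to $y$, or $x$ is exceptional.
\end{lemma}

\begin{proof}
We may assume that no coordinate of $x$ is $-1$. Observe that
\begin{equation}\label{one}
\text{if $t(x_i)=t(y_j)$ for some $i,j$, then $x$ and $y$ are equivalent.}
\end{equation}
Indeed, we can arrange that $x_1=y_1$. Then $x_2x_3=y_2y_3$, and \eqref{two} gives $x_2+x_3=y_2+y_3$. In a triple of positive level $\nu$, we list last the two coordinates whose orders are divisible by $2^\nu$.

\medskip\noindent\emph{Case 1: $x$ has level $\nu\ge2$.}
Let $N$ be the least common multiple of the orders of $x$ and $y$. The Galois automorphism $\sigma:z\mapsto z^{1+N/2}$ of $\mathbb Q(\mu_N)$ negates the roots of unity whose order is divisible by $2^\nu$, and fixes the others. Thus $\sigma u(x)=t_1-t_2-t_3$. If $t_2+t_3=0$, then $x$ has type (E2), by \eqref{two}. Otherwise $\sigma$ moves $u(y)$, so $y$ also has level $\nu$. Now $2t(x_1)=u(x)+\sigma u(x)=2t(y_1)$, and \eqref{one} applies.

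\medskip
In the remaining cases we use the Galois automorphism $\sigma$ which squares the roots of unity of odd order. For such a root $z$, it sends $t(z)$ to $t(z)^2-2$.

\medskip\noindent\emph{Case 2: $x$ and $y$ have level $0$.}
Applying $\sigma$ gives $\sum t(x_i)^2=\sum t(y_i)^2$, and then \eqref{fricke} gives $\prod t(x_i)=\prod t(y_i)$. So the $t(x_i)$ are a permutation of the $t(y_i)$, and \eqref{one} applies.

\medskip\noindent\emph{Case 3: $x$ and $y$ have level $1$.}
Write $x=(a,-b,-c)$, where $a,b,c$ have odd order, and put $(\alpha,\beta,\gamma)=(t(a),t(b),t(c))$. Define $\alpha',\beta',\gamma'$ from $y$ in the same way. By \eqref{one} we may assume $\alpha\ne\alpha'$. The multisets $\{\alpha,\beta',\gamma'\}$ and $\{\alpha',\beta,\gamma\}$ have the same sum $e_1$. Applying $\sigma$ and $\sigma^2$ shows that they have the same sums of squares and of fourth powers. In terms of elementary symmetric functions, the sum of fourth powers is $e_1^4-4e_1^2e_2+2e_2^2+4e_1e_3$. So if $e_1\ne0$, the multisets are equal. We may then assume $\alpha=\beta$ and $\alpha'=\beta'$, whence $\gamma=\gamma'$ and \eqref{one} applies.

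If $e_1=0$, then applying $\sigma$ shows that both sums of squares equal $6$. Hence $\beta+\gamma=-\alpha'$ and $\beta\gamma=\alpha'^2-3$. Substituting in \eqref{fricke}, and using symmetry, we get
\[
(\alpha+1)(\alpha+2-\alpha'^2)=0=(\alpha'+1)(\alpha'+2-\alpha^2).
\]
As $\alpha\ne\alpha'$, neither of them is $-1$. It follows that $\alpha+\alpha'=-1$ and $\alpha^2+\alpha-1=0$. So $a=\zeta^{-2}$ and $\alpha'=t(\zeta)$ with $\zeta$ of order $5$. The sum and product of $\beta,\gamma$ now identify them as $t(\omega\zeta)$ and $t(\omega^2\zeta)$. Since $abc=1$, the triple $x$ has type (E3).

\medskip\noindent\emph{Case 4: $x=(a,-b,-c)$ has level $1$ and $y$ has level $0$.}
Each $1+y_i$ is a unit or equals $2$. By \eqref{prod}, the algebraic integers $1-b$ and $1-c$ therefore divide $8$. If $z$ has order $p^e>1$ with $p$ prime, then $1-z$ is a nonunit dividing $p$. Consequently,
\begin{equation}\label{bc}
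\text{the orders of $b$ and of $c$ each have at least two prime factors.}
\end{equation}
Since $-t(a)=t(\omega a)+t(\omega^2a)$, our hypothesis reads
\[
t(\omega a)+t(\omega^2a)+t(b)+t(c)+t(y_1)+t(y_2)+t(y_3)=0.
\]
We call the seven arguments the \emph{terms}, and regard each of them up to inversion. The terms and their inverses form a multiset $\Sigma$ of $14$ roots of odd order, which has sum zero and is invariant under conjugation. Note that $\mu_m$ is the only self-conjugate coset of $\mu_m$ consisting of roots of odd order. Theorem~\ref{LL} leaves four possibilities.

(i) \emph{$\Sigma$ consists of a coset of $\mu_{11}$ and a coset of $\mu_3$.} Both must be self-conjugate, contrary to \eqref{bc}.

(ii) \emph{$\Sigma$ consists of a coset of $\mu_5$ and three cosets of $\mu_3$.} The first coset is self-conjugate, since three cosets of $\mu_3$ cannot cover its conjugate. Conjugation then permutes the other three. So the terms are $1,\omega,\zeta,\zeta^2,q,\omega q,\omega^2q$, with $\zeta$ of order $5$. By \eqref{bc} we may assume that $b,c$ are the last two, and that $q\notin\mu_3$. One of $\omega a,\omega^2a$ is among the first four terms. If it has order $5$, then the other has order $15$ and is the term $q$; but then $b$ or $c$ has order $5$, contrary to \eqref{bc}. So $\omega a,\omega^2a$ are the terms $1$ and $\omega$, and $a$ has order $3$. The $y_i$ are the terms $\zeta,\zeta^2,q$, so $q$ has order $5$. Thus $b,c$ have order $15$, and $abc=1$ shows that $x$ has the second form in (E3).

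(iii) \emph{$\Sigma$ consists of two cosets of $\mu_7$.} These are $q\mu_7$ and $q^{-1}\mu_7$ for some $q$, and $\omega a$, $\omega^2a$ lie in different ones. Hence $a\in\mu_7$, and the terms are $\omega\xi$ for $\xi\in\mu_7$. The terms $\omega a,\omega^2a$ account for $\xi=a^{\pm1}$, so $a\ne1$. By \eqref{bc}, the term $\omega$ is one of the $y_i$. The other two $y_i$ have inverse $7$-parts, so they account for a pair $\xi^{\pm1}$. Therefore $b,c$ account for the last such pair, and their $7$-parts are equal or inverse. As $bc$ has order $7$, these parts are equal, and the $3$-parts are $\omega,\omega^2$. So $x$ has type (E3).

(iv) \emph{$\Sigma$ is the rotation by some $q$ of the set of roots of order $7$ or $15$.} The only coset of $\mu_{15}$ containing two elements of $\Sigma$ is $q\mu_{15}$, so it is self-conjugate. The same holds for $q\mu_7$, and thus $q=1$. Hence four terms have order $15$ and three have order $7$. The quotient of $\omega a$ and $\omega^2a$ has order $3$, so both have order $15$, and $a$ has order $5$. By \eqref{bc}, $b$ and $c$ are the other two terms of order $15$, and their $5$-parts lie in $\{a^2,a^{-2}\}$. As $bc$ has order $5$, we find as in (iii) that $x$ has type (E3).
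\end{proof}

\begin{corollary}\label{mult}
If $v\ne-2$, then $u(x)=v$ has at most $48$ solutions in $\T$. There are exactly $48$ for $v=-1$, and they lie in $\T[420]$. If $v>2$, then all solutions are equivalent.
\end{corollary}

\begin{proof}
An equivalence class has at most $12$ elements. The nonexceptional solutions form at most one class by Lemma~\ref{coin}, and for $v>2$ there are no others. The solutions of type (E2) form at most one class, by \eqref{one}. Type (E3) consists of two classes with $u=-1$, namely those of the first form with $\zeta$ of order $5$, and five classes with distinct irrational values. So there are at most four classes of solutions. For $v=-1$ the other two are represented by $(\xi,\xi^2,\xi^4)$ with $\xi$ of order $7$, and by (E2) with $z$ of order $12$. Each of the four classes has $12$ elements, and their orders divide $420$.
\end{proof}

\section{Recovering the group}\label{sec:group}

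A finite subgroup $X\le\T$ is isomorphic to $\Z_m\times\Z_n$ with $m\mid n$. It contains $\T[m]$, and $X=\langle x\rangle\T[m]$ for any $x\in X$ of order $n$. So $X$ is determined by its order together with one element of maximum order. We first show that this element can usually be chosen nonexceptional.

\begin{lemma}\label{generic}
A noncyclic subgroup $X\le\T$ of finite exponent $n\notin\{2,4\}$ contains a nonexceptional triple of order $n$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $\T[p]\subseteq X$, and a triple $x\in X$ of order $n$. We may assume that $x$ is exceptional, so $n$ is even. Order the coordinates as in the proof of Lemma~\ref{coin}.

Suppose that $4\mid n$. A triple of order $n$ in $x\T[p]$ is exceptional only if $t_2+t_3=0$, that is, if $x_1=-1$ or $x_2=-x_3$. For odd $p$, each of these two conditions excludes at most $p$ members of the coset, and at most one member has order less than $n$. Since $2p+1<p^2$, we are done. For $p=2$, the triple $(-x_1,x_2,-x_3)$ will do unless $t_2=t_3=0$, in which case $n=4$.

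Now suppose that $x=(a,-b,-c)$ has level $1$. Type (E1) means that $b=1$ or $c=1$. Type (E3) requires that $a$ have prime order and that $b,c$ both have order $n/2\in\{15,21\}$. If $p=2$, we may assume $c\ne1$, and then $(-a,b,-c)$ is nonexceptional. If $p$ is odd, the count above lets us replace $x$ by a triple of order $n$ which is not of type (E1). Should this have type (E3), we replace its $p$-part by $(\eta,1,\eta^{-1})$ with $\eta$ of order $p$. The result has order $n$ and is nonexceptional.
\end{proof}

\begin{theorem}\label{groups}
Let $X,Y\le\T$ be finite subgroups with $u(X)=u(Y)$ as multisets. Then either $X$ and $Y$ are equivalent, or both are thin, one is cyclic, and the other contains $\T[2]$.
\end{theorem}

\begin{proof}
The groups have the same order. Let their exponents be $n$ and $n'$. We may assume that the power of $2$ in $n$ is at least that in $n'$, and that $n\ge n'$ if these powers agree.

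If $X$ has a nonexceptional element of order $n$, then $Y$ contains an equivalent triple by Lemma~\ref{coin}. Hence $n\mid n'$, so $n=n'$, and the groups are equivalent. If $X$ is noncyclic and $n\in\{2,4\}$, then $X$ and $Y$ both lie between $\T[2]$ and $\T[4]$, and such groups of equal order are equivalent. By Lemma~\ref{generic} we may therefore assume that $X=\langle x\rangle$, with $x$ exceptional of order $n$.

Let us count the occurrences of $-2$ in $u(X)$. For type (E1) there are at least $n/2$, given by the odd powers of $x$. For type (E3) there is just one. For type (E2), the odd powers of $x$ again have type (E2), and the even powers are the triples $(w^{-2},w,w)$ with $w\in\mu_{n/2}$. So there are three occurrences if $8\mid n$, and one otherwise. Types (E2) and (E3) never have the same order, so $u(X)$ determines the type of $x$. The type and the order determine $X$ up to equivalence, except that (E3) gives two groups of order $30$. Exactly one of these contains $(\omega,\omega,\omega)$, and only this triple and its inverse have $u=-3$. This settles the case in which $Y$ is also cyclic with an exceptional generator. If $Y$ is cyclic with a nonexceptional generator, then we apply Lemma~\ref{coin} to that generator.

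We are left with the case that $Y$ is noncyclic. Then $n$ is not squarefree, so $x$ has type (E1) or (E2), and all its odd powers are exceptional. If $\T[2]\not\subseteq Y$, then the Sylow $2$-subgroup of $Y$ is cyclic. Lemma~\ref{generic} then gives a nonexceptional element of $Y$ with the same level as $x$. By Lemma~\ref{coin} it is equivalent to an odd power of $x$, a contradiction. Hence $\T[2]\subseteq Y$.

If $x$ has type (E1), then $X$ is thin, and \eqref{second} shows that $Y$ is thin too. Suppose finally that $x$ has type (E2). As $-2$ occurs three times in $u(\T[2])$, we have $8\mid n$. If $n=8$, then $Y$ is thin and $-2$ occurs at least four times in $u(Y)$, which is impossible. So $n\ge16$. The group $\langle x^2\rangle$ is generated by $y=(w^{-2},w,w)$ with $w=e^{4\pi i/n}$, and
\[
u(y)=4\cos(4\pi/n)+2\cos(8\pi/n)\ge2\sqrt2>2.
\]
By Corollary~\ref{mult} we may replace $Y$ by an equivalent group containing $y$. Then $u$ takes the same values on $X\setminus\langle y\rangle$ and on $Y\setminus\langle y\rangle$. The first set consists of triples of type (E2), where $u\ne-2$. The second contains $(-1,1,-1)$, where $u=-2$. This contradiction completes the proof.
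\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
By \eqref{square}, the spectrum of a $(0,3,6)$-fullerene, or of its double, determines $u(X)$. If two character groups are equivalent, then the doubles are isomorphic by Lemma~\ref{dict}.

Suppose instead that $X$ is thin, say $h=s_2-s_3$ has order $2$. In the double, the edges given by $s_2$ and $s_3$ form disjoint $4$-cycles, whose diagonals are the cosets of $\langle h\rangle$. The edges given by $s_1$ match diagonals to diagonals. So the double is a ring of $|X|/2$ such cycles. Exchanging the two ends of a diagonal preserves its $4$-cycle, so this ring is unique up to isomorphism; it is the graph of Guo and Mohar \cite{GM}. The first statement now follows from Theorem~\ref{groups}.

Cospectral $(0,3,6)$-fullerenes thus have isomorphic doubles, and they have the same number $s=\tr A$ of semiedges. Conversely, the double determines the spectrum of $A^2$, and by (F3) this and $s$ determine the spectrum of $A$. Finally, by Lemma~\ref{dict}, the second alternative in Theorem~\ref{groups} forces $s=4$. So if $s\ne4$, the same lemma gives the required isomorphism.
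\end{proof}

We remark that $s=4$ is a true exception. In $\Z_2\times\Z_4$, the set $S=\{(0,0),(1,0),(0,1)\}$ and its translate by $(0,3)$ give cospectral $(0,3,6)$-fullerenes with four semiedges. The vertices carrying semiedges are adjacent in pairs in the first graph, and independent in the second.

\section{$\mathbf{(3,6)}$-fullerenes among planar graphs}\label{sec:planar}

A graph cospectral with a connected nonbipartite cubic graph is again connected, nonbipartite and cubic (see \cite{DH}). If a cubic graph has $n$ vertices and $c_i$ cycles of length $i$, then counting closed walks gives
\begin{equation}\label{traces}
\tr A^3=6c_3,\qquad \tr(A^2-3I)^2=6n+8c_4,\qquad \tr A^5=60c_3+10c_5.
\end{equation}

We first treat the $(3,6)$-fullerenes which contain a $4$-cycle. Apart from $K_4$, they turn out to be the graphs of Koll\'ar and Sarnak \cite{KS}. The next lemma can be deduced from the classification by Guo and Royle \cite{GR} of cubic graphs with no eigenvalue in $(-1,1)$. We include a short proof, which uses the matrix $A^2-I$ as they do.

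\begin{lemma}\label{narrow}
If a $(3,6)$-fullerene $G$ contains a $4$-cycle, then every graph $H$ cospectral with $G$ is isomorphic to $G$.
\end{lemma}

\begin{proof}
We may assume $n>4$. The character group $X$ of $G$ contains $\T[2]$, by Lemma~\ref{dict}. By \eqref{second} and \eqref{traces} we have $c_4=jn/4$. If $j\ge2$ then $X=\T[2]$, so in fact $j=1$. Say $x_1=\pm1$ on $X$. Then $u(x)$ is $-2$ or $2+2t(x_2)$, so $u\ge-2$ on $X$. Thus $H$ has $n/4$ cycles of length $4$, and its adjacency matrix $A$ makes $Z=A^2-I$ positive semidefinite.

For distinct vertices $v,w$, the entry $Z_{vw}$ is their number of common neighbors. As $Z$ has diagonal $2$, this is at most $2$, with equality if and only if $Z(e_v-e_w)=0$. In that case we call $v$ and $w$ \emph{twins}. Being equal or twins is an equivalence relation.

Suppose that three vertices are mutually twins. No two vertices have three common neighbors, so the three neighborhoods have the form $\{o,p,q\}$, $\{o,p,r\}$, $\{o,q,r\}$. Then $o,p,q,r$ are mutually twins. The off-diagonal entries in each row of $Z$ sum to $6$, so no walk of even length leads out of $\{o,p,q,r\}$. This is impossible, since $H$ is connected and nonbipartite and $n>4$. Hence every vertex has at most one twin. There are $2c_4=n/2$ pairs of twins, so these pairs partition $V(H)$.

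Let $\{v,w\}$ be such a pair. Its two common neighbors form another pair. The remaining neighbors $p$ of $v$ and $q$ of $w$ satisfy $A(e_v-e_w)=e_p-e_q$, and hence $A(e_p-e_q)=e_v-e_w$. So $\{p,q\}$ is a pair as well, possibly equal to $\{v,w\}$. By connectivity the pairs are arranged in a path or an even cycle, and are joined alternately by $4$-cycles and by matchings. An even cycle would make $H$ bipartite. So $H$ is a row of $n/4$ cycles of length $4$, with an extra edge inside the first pair and inside the last. This describes a unique graph, and the same description applies to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A $(3,6)$-fullerene has a Fowler spectrum by (F3). Conversely, let $G$ be a connected cubic plane graph with a Fowler spectrum and no face of size $4$. Then $\tr A^3=24$ and $\tr A^5=240$, so $c_3=4$ and $c_5=0$ by \eqref{traces}. A facial walk of length at most $5$ is a cycle. So the numbers $f_i$ of faces of size $i$ satisfy $f_3\le4$, and $f_i=0$ for all other $i\le5$. Euler's formula gives $\sum_i(6-i)f_i=12$, and it follows that no face has size greater than $6$.

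For (a), let $H$ be a planar graph cospectral with $G$. By Lemma~\ref{narrow} we may assume that $G$ has no $4$-cycle, and then $H$ has none by \eqref{traces}. By the previous paragraph, any plane embedding of $H$ is a $(3,6)$-fullerene. So $H\cong G$ by Theorem~\ref{semi}.

For (b), the eigenvalue $3$ is simple, $-3$ does not occur, and $0$ has multiplicity at most $2$. The real characters contribute only $3$ and $\pm1$. By (F2), any other eigenvalue $\lambda$ has multiplicity equal to half the number of $x\in X$ with $u(x)=\lambda^2-3$. This is at most $24$, by Corollary~\ref{mult}. The $(3,6)$-fullerene $\CayS(\Z_{420}^2,\{(1,0),(0,1),(1,1)\})$ has $X=\T[420]$, so it has $\sqrt2$ as an eigenvalue of multiplicity exactly $24$.
\end{proof}

\section{Other polyhedra with a Fowler spectrum}\label{sec:poly}

The graphs of Theorem~\ref{poly} are capped tubes cut from the tiling by squares and octagons.

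\begin{construction}
For $k\ge1$, the graph $P_k$ has vertices $v^j$, where $j\in\Z_4$ and $v$ is one of the $4k+4$ symbols
\[
c,\ r_0,\quad \ell_i,a_i,b_i,r_i\ \ (1\le i\le k),\quad \ell_{k+1},\ d.
\]
Its edges, for all $j\in\Z_4$, are as follows.
\begin{enumerate}
\item For $1\le i\le k$, the $4$-cycles $\ell_i^ja_i^jr_i^jb_i^j$ and the edges $b_i^ja_i^{j+1}$ form the $i$th \emph{ring}.
\item The edges $r_0^jc^j$ and $r_0^jc^{j+1}$, with the \emph{chords} $c^0c^1$ and $c^2c^3$, form one \emph{cap}. The other cap is formed in the same way, with $\ell_{k+1}$ and $d$ in place of $r_0$ and $c$.
\item For $0\le i\le k$, the edges $r_i^j\ell_{i+1}^j$ join consecutive rings and caps.
\end{enumerate}
\end{construction}

Drawing the rings concentrically gives a plane embedding of the cubic graph $P_k$. Its faces are four triangles, $4k$ squares, two hexagons, eight heptagons and $4(k-1)$ octagons.

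\begin{proof}[Proof of Theorem~\ref{poly}]
We first check that $P_k$ is $3$-edge-connected, and hence $3$-connected. The rings and caps are $2$-edge-connected, and consecutive ones are joined by four edges. So a cut with at most two edges lies inside one ring or cap. There all the $\ell$-vertices are on one side of the cut, and so are all the $r$-vertices. In a ring these sides agree, because eight edge-disjoint paths join the $\ell$-vertices to the $r$-vertices. Every vertex of the ring or cap on the opposite side then sends at least two edges across the cut. So there is only one such vertex, and it sends three, a contradiction. The embedding of $P_k$ is therefore unique, and $P_k$ is not a $(3,6)$-fullerene.

The space of functions on $V(P_k)$ is the direct sum of three $A$-invariant subspaces:
\[
U_w=\{f:f(v^{j+1})=wf(v^j)\}\quad(w=\pm1),\qquad U=\{f:f(v^{j+2})=-f(v^j)\}.
\]

On $U_w$ we use the values $f(v^0)$ as coordinates. The edge $a_ib_i$ gets weight $w$, the edges $cr_0$ and $\ell_{k+1}d$ get weight $1+w$, and $c,d$ get diagonal entry $w$. Each of the $k$ vectors $a_i-b_i$ is an eigenvector with eigenvalue $-w$. Put $m_i=(a_i+b_i)/\sqrt2$. For $w=1$ the rest of the operator is the matrix $J$ of the weighted path
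\[
c\overset{2}{\text{---}}r_0\overset{1}{\text{---}}\ell_1\overset{\sqrt2}{\text{---}}m_1\overset{\sqrt2}{\text{---}}r_1\overset{1}{\text{---}}\ \cdots\ \overset{\sqrt2}{\text{---}}m_k\overset{\sqrt2}{\text{---}}r_k\overset{1}{\text{---}}\ell_{k+1}\overset{2}{\text{---}}d,
\]
with diagonal entries $1$ at $c$, $d$ and the $m_i$, and $0$ elsewhere. Let $J'$ be obtained from $J$ by deleting $c$ and $d$. For $w=-1$, each of $c,d$ is an eigenvector with eigenvalue $-1$. Changing alternate signs shows that what remains is similar to $-J'$.

Eliminate the $k+1$ pairs $r_i,\ell_{i+1}$ from $\lambda I-J$. Each pair contributes the factor $\lambda^2-1$ to the determinant, and the Schur complement is
\[
\frac{p(\lambda)I-2R}{\lambda^2-1},\qquad p(\lambda)=\lambda^3-\lambda^2-5\lambda+1.
\]
Here $R$ is the matrix of a path on $k+2$ vertices, whose two end edges have weight $\sqrt2$ and whose other edges have weight $1$. Its eigenvalues are $\theta_h=2\cos\frac{h\pi}{k+1}$ for $0\le h\le k+1$. For $J'$ we get the same expression with the ordinary path on $k$ vertices, whose eigenvalues are $\theta_1,\dots,\theta_k$. Put $q(\lambda)=\prod_{h=1}^k(p(\lambda)-2\theta_h)$. Since $p-4=(\lambda-3)(\lambda+1)^2$ and $p+4=(\lambda-1)(\lambda^2-5)$, we obtain
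\[
\det(\lambda I-J)=(\lambda-3)(\lambda+1)(\lambda^2-5)\,q(\lambda),\qquad
\det(\lambda I-J')=(\lambda^2-1)\,q(\lambda).
\]
So the spectrum on $U_1\oplus U_{-1}$ consists of $3,-1,-1,-1$, the pair $\pm\sqrt5$, $k+1$ pairs $\pm1$, and the roots of $q$ together with their negatives.

It remains to show that the spectrum on $U$ is symmetric. We use the familiar device of exhibiting an equivalence between a signed graph and its negative (see \cite{BCKW}). Deleting the vertices $c^j,d^j$ leaves a bipartite graph. Its proper coloring $\kappa$ by $\pm1$ satisfies $\kappa(v^{j+1})=-\kappa(v^j)$. Define an invertible map $\Phi:U\to U$ by
\[
\Phi f(c^j)=\kappa(r_0^j)f(c^j),\qquad \Phi f(d^j)=\kappa(\ell_{k+1}^j)f(d^j),\qquad \Phi f(v^j)=\kappa(v^j)f(v^{j+1})\quad(v\ne c,d).
\]
We claim that $A\Phi=-\Phi A$. This holds for the edges of the bipartite subgraph, because $j\mapsto j+1$ is an automorphism of it. It holds for the chords, because their ends receive opposite signs. Let $A'$ be the adjacency matrix of the other edges of the first cap, and put $\epsilon=\kappa(r_0^j)$. For $f\in U$,
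\begin{align*}
A'\Phi f(r_0^j)&=\epsilon\bigl(f(c^j)-f(c^{j+1})\bigr)=-\epsilon\bigl(f(c^{j+1})+f(c^{j+2})\bigr)=-\Phi A'f(r_0^j),\\
A'\Phi f(c^j)&=\epsilon\bigl(f(r_0^{j+1})-f(r_0^j)\bigr)=-\epsilon\bigl(f(r_0^{j-1})+f(r_0^j)\bigr)=-\Phi A'f(c^j).
\end{align*}
The second cap is handled in the same way. So $A$ is similar to $-A$ on the even-dimensional space $U$, and $P_k$ has a Fowler spectrum.
\end{proof}

\section{Beyond the plane}\label{sec:beyond}

Lemma~\ref{narrow} removes the planarity hypothesis from Theorem~\ref{main}(a) when $G$ has a $4$-cycle. We have not been able to remove it in general. One might try to show that the double of $G$ is determined by its spectrum among all graphs, but this is false.

\begin{example}
Let $D=\{1,2,4\}\subset\Z_7$. For $m\in\{-1,2\}$, let $B_m$ have vertices $b_{k,i}$, $w_{k,i}$, $x_k$, $y_k$, where $k\in\Z_7$ and $i\in D$, and edges
\[
b_{k,i}w_{k,j}\ \ (i\ne j),\qquad b_{k,i}\,y_{k+i},\qquad w_{k,i}\,x_{k+mi}.
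\]
Let $e_1,e_2,e_4$ be the nonzero elements of $\Z_2^2$, and put $s_i=(e_i,3i)\in\Z_2^2\times\Z_7$ for $i\in D$. These define a $(3,6)$-fullerene on $28$ vertices. Its double is $B_{-1}$, under the labeling
\[
b_{k,i}=(e_i,k-3i)_\bullet,\quad w_{k,i}=(e_i,-k-3i)_\circ,\quad x_k=(0,k)_\bullet,\quad y_k=(0,-k)_\circ .
\]
The twelve paths of length $3$ from $0_\bullet$ end at the vertices $(s_i-s_j+s_l)_\circ$ with $i\ne j\ne l$, and no end occurs more than twice. By translation, no two vertices of $B_{-1}$ are joined by three such paths. In $B_2$, however, $x_k$ and $y_k$ are. So the graphs are not isomorphic.

The Fourier transform on $\Z_7$ splits the bipartite adjacency matrix of $B_m$ into blocks
\[
\begin{pmatrix}\mathbf 1\mathbf 1^*-I&\beta\\ \gamma^*&0\end{pmatrix},\qquad
\beta=(\zeta^i)_{i\in D},\quad\gamma=(\zeta^{mi})_{i\in D},\quad\zeta\in\mu_7.
\]
Put $\tau=\sum_{i\in D}\zeta^i\ne0$. The inner products $(\mathbf 1^*\beta,\gamma^*\mathbf 1,\gamma^*\beta)$ equal $(\tau,\tau,\tau)$ for $m=-1$, and $(\tau,\bar\tau,\bar\tau)$ for $m=2$. After multiplying the last row by $\tau/\bar\tau$ in the second case, the two triples $\mathbf 1,\beta,\gamma$ have the same Gram matrix. The blocks are then unitarily similar, so $B_{-1}$ and $B_2$ are cospectral.
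\end{example}

This example concerns the double only. It remains open whether some $(3,6)$-fullerene is itself cospectral with a nonplanar graph. In view of Theorem~\ref{poly}, we would also like to know the full list of cubic polyhedra with a Fowler spectrum.

\end{document}
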